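\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\length}{\operatorname{length}}

\title[Entropy bounds for K\"ahler--Ricci shrinkers]
{Asymptotically optimal entropy bounds for K\"ahler--Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small the entropy $\boldsymbol\mu$ of a K\"ahler--Ricci shrinker
of complex dimension $n$ can be. We obtain:
\begin{enumerate}
\item the bound $\boldsymbol\mu\geq-\ell-\ell\log(\ell+1)$, independent of $n$,
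where $\ell$ is the largest dimension of a compact analytic subvariety;
\item the asymptotic formula $\inf\boldsymbol\mu=-n\log n+o(n)$;
\item the exact infimum, with its equality case, for $2\leq n\leq4$.
\end{enumerate}
The exact infimum for $n\geq5$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X^n,\omega,J,f)$ be a K\"ahler--Ricci shrinker, that is, a smooth complete
K\"ahler manifold with a potential $f$ satisfying
\[
 \operatorname{Ric}(\omega)+\sqrt{-1}\partial\bar\partial f=\omega,
 \qquad \Delta_\omega f+f-|\nabla^{1,0}f|^2=0,
\]
where $\xi=J\nabla f$ is holomorphic. Its weighted volume and Perelman's entropy
$\boldsymbol\mu(g)$ determine each other:
\begin{equation}\label{eq:analytic}
 \W(\xi)=\frac1{(2\pi)^n}\int_Xe^{-f}\frac{\omega^n}{n!}
 =e^{\boldsymbol\mu(g)+n}.
\end{equation}
Guo--Phong--Song--Sturm \cite{GPSS} bounded the entropy of compact shrinkers from
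below in each dimension. Using the Fano fibration of Sun--Zhang \cite{SZ},
J.~Zhang \cite[Theorem~0.1]{Zhang} proved for all shrinkers that
\begin{equation}\label{eq:Zhang}
 \W(\xi)\geq\frac1{N_n^n\,n!},\qquad N_n=2^{n+1}(n+1)!\,n(n+1).
\end{equation}
This estimate is what makes the compactness theorem of \cite{Zhang} and the
scalar curvature bound of \cite{LZ} depend on the dimension alone.

The entropy bound given by \eqref{eq:Zhang} has order $-n^2\log n$. Its proof
turns a generation statement for $-mK_X$ into the bound $1/(m^nn!)$. Fujita's
freeness conjecture, for which a linear bound was found in \cite{Han} and a proof
was posted in \cite{OAI}, gives $m=n$ for compact $X$. Even this value leads only
to an entropy bound of order $-2n\log n$.

To see what should be expected, put
\[
 v_n=1\quad(n\text{ even}),\qquad v_n=2\quad(n\text{ odd}).
\]
Let $Z_n$ be a general hypersurface of degree $2n+2$ in $\mathbb P(1^n,2,n+1)$ for
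even $n$, and of degree $2n$ in $\mathbb P(1^{n+1},n)$ for odd $n$. It is a smooth
Fano $n$-fold with $(-K_{Z_n})^n=v_n$. A general smooth Fano weighted hypersurface
other than a projective space or a quadric is K-stable \cite{ST}, and
$Z_1=\mathbb P^1$. So $Z_n$ is K\"ahler--Einstein \cite{CDS}. Taking products with
the Gaussian shrinker gives
\begin{equation}\label{eq:examples}
 \W(Z_\ell\times\C^{n-\ell})=e^{n-\ell}\frac{v_\ell}{\ell!},
 \qquad
 \boldsymbol\mu(Z_\ell\times\C^{n-\ell})=-\ell\log\ell+O(\log(\ell+1)).
\end{equation}
Our first result shows that, as in these examples, only the compact directions
cost entropy.

\begin{theorem}\label{int:free}
Let $X^n$ be a K\"ahler--Ricci shrinker, and let $\ell$ be the largest dimension
of a compact analytic subvariety of $X$. Then
\[
 \W(\xi)\geq\frac{e^{n-\ell}}{(\ell+1)^\ell},
 \qquad\text{that is,}\qquad
 \boldsymbol\mu(g)\geq-\ell-\ell\log(\ell+1).
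\]
In particular, $\W(\xi)\geq(n+1)^{-n}$.
\end{theorem}

The entropy bound does not involve $n$. It is an equality for the Gaussian
shrinker, and by \eqref{eq:examples} its leading term $-\ell\log\ell$ is optimal.
In terms of $n$ alone we can also determine the linear term.

\begin{theorem}\label{int:asymptotic}
Put $q=\frac12\sqrt{\log n}$ and $\varepsilon_n=(3+q)e^{-q}$, so that
$\varepsilon_n\to0$. Every K\"ahler--Ricci shrinker of dimension $n$ satisfies
\[
 \W(\xi)\geq\frac{e^{-\varepsilon_nn}}{n!}.
\]
Consequently, the infimum of $\boldsymbol\mu(g)$ over all shrinkers of dimension
$n$ is $-n\log n+o(n)$.
\end{theorem}

Thus the constant $N_n$ in \eqref{eq:Zhang} can be replaced by $1+o(1)$, and
\eqref{eq:examples} shows that this is asymptotically best possible. The volume
density bound for limits of shrinkers in \cite[Theorem~1.5]{Zhang} is deduced from
the entropy bound, so it improves by the same factor. In low dimensions we obtain
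the exact constant.

\begin{theorem}\label{int:sharp}
Let $X^n$ be a K\"ahler--Ricci shrinker with $2\leq n\leq4$. Then
\[
 \W(\xi)\geq\frac{v_n}{n!}.
\]
Equality holds if and only if $X$ is K\"ahler--Einstein and $(-K_X)^n=v_n$.
\end{theorem}

For $n=2$ this can also be read off from the classification of shrinker surfaces,
completed in \cite{LW}. We expect Theorem~\ref{int:sharp} to hold in every
dimension, but we do not prove this; see Conjecture~\ref{conj}.

As in \cite{Zhang}, we estimate the character formula of \cite{SZ} by counting
monomials, and we use that the weight of $-K_X$ at a fixed point is determined by
the tangent weights. However, we use no effective freeness or very ampleness.
Instead of working at the minimum of $f$, we choose a fixed component above which
there is a definite gap in the critical values. We cut out its descending variety
$V$ by sections of prescribed weights. The gap forces these sections to have large
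multiplicity along $V$, and integrality enters through $(-K_X)^{\dim V}\cdot V\geq1$.

Several ingredients have precedents. Knutson \cite{Knutson} expressed
Duistermaat--Heckman measures as sums of simplices indexed by chains of
Bia\l ynicki-Birula cells, and Proposition~\ref{prop:main} is in the same spirit.
The numbers $\sigma_i$ below are analogues of the successive minima of S.~Zhang
\cite{SZhang}. Converting a gap into a multiplicity is familiar from
Ein--K\"uchle--Lazarsfeld \cite{EKL}.

Section~\ref{sec:fixed} collects the facts we need about fixed components and
their weights. Section~\ref{sec:count} proves the weighted-volume bound at a fixed
component and explains how the component is chosen. Theorems~\ref{int:free} and
\ref{int:asymptotic} are proved in Section~\ref{sec:uniform}, and
Theorem~\ref{int:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:conj}
discusses the remaining conjecture.

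\section{Fixed components and their weights}\label{sec:fixed}

\subsection{The algebraic weighted volume}
A \emph{smooth polarized Fano fibration} $(\pi\colon X^n\to Y,\xi)$ consists of
the following data. The variety $X$ is smooth, $Y$ is normal and affine, $\pi$ is
projective with $\pi_*\mathcal O_X=\mathcal O_Y$, and $L:=-K_X$ is ample. An
algebraic torus acts on $X$ and $Y$ equivariantly, and $\xi$ lies in the Lie
algebra of its maximal compact subgroup.

The action lifts canonically to $L$. We say that a function or section $u\neq0$
has \emph{weight} $\wt(u)$ if $\mathcal L_\xi u=\sqrt{-1}\wt(u)u$. It is required
that all nonconstant eigenfunctions on $Y$ have positive weight. They then cut out
a single point $o\in Y$. We allow $Y=\{o\}$, and only in that case can $\xi$ vanish.

We use two results of Sun--Zhang. First, for every polarized Fano fibration the
limit
\begin{equation}\label{eq:character}
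 \W(\xi)=\lim_{M\to\infty}\frac1{M^n}\sum_{u}e^{-\wt(u)/M}
\end{equation}
exists and is finite, where $u$ runs over a basis of eigensections of the space
$H^0(X,ML)$ of algebraic sections \cite[Sections~4 and~5]{SZ}. Second, a
K\"ahler--Ricci shrinker with its soliton field is a smooth polarized Fano
fibration, and \eqref{eq:character} agrees with \eqref{eq:analytic}
\cite[Theorem~3.1 and Proposition~5.9]{SZ}. We will prove all three theorems for
smooth polarized Fano fibrations.

Put $E=\pi^{-1}(o)$. A connected compact analytic subvariety of $X$ lies in a
fiber of $\pi$, and every orbit closure in $Y$ contains $o$. By semicontinuity of
fiber dimension, $\ell=\dim E$.

The admissible vectors $\xi$ form an open convex cone. On this cone
\eqref{eq:character} is a finite convex function, so it is continuous. It
therefore suffices to prove lower bounds for \emph{rational} $\xi$, meaning
multiples of the generator of a $\C^*$-action. From now on $\xi$ is rational
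unless stated otherwise, and ``invariant'' refers to this $\C^*$-action. All
weights lie in $\kappa\mathbb Z$ for some $\kappa>0$. The \emph{slope} of an
eigensection $u$ of $mL$, $m\geq1$, is $\wt(u)/m$.

\subsection{Descending varieties}
The fixed locus is smooth and contained in $E$. Let $F$ be one of its finitely
many components, and let $x\in F$. Choose an eigensection $s$ of a multiple of $L$
with $s(x)\neq0$. On the invariant affine open set $\{s\neq0\}$, choose
eigenfunctions $z_1,\ldots,z_n$ forming a regular system of parameters at $x$.
Their weights depend only on $F$.

Order them so that $z_1,\ldots,z_c$ are those of positive weight, and call these
weights $p_1,\ldots,p_c$. Let $N_F\geq0$ be minus the sum of the other weights, and
set
\begin{equation}\label{eq:level}
 k(F)=n-c,\qquad P_F=p_1+\cdots+p_c,\qquad f(F)=N_F-P_F.
\end{equation}
Thus $f(F)$ is the weight of the local frame
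$\epsilon=\partial_{z_1}\wedge\cdots\wedge\partial_{z_n}$ of $L$. We use this
frame to regard sections as functions near $x$.

Let $\gamma_t$ be the flow of $-J\xi$, so that $h\circ\gamma_t=e^{t\wt(h)}h$ for an
eigenfunction $h$. The limit $\lim_{t\to+\infty}\gamma_t(y)$ exists exactly when
$y\in E$. Let $E_F$ be the set of points whose limit lies in $F$. These sets
partition $E$. By the theorem of Bia\l ynicki-Birula \cite{BB}, $E_F$ is a smooth,
irreducible, locally closed subvariety of dimension $k(F)$, given near $x$ by
$z_1=\cdots=z_c=0$. In particular, $\ell=\max_Fk(F)$.

The closure $V_F$ of $E_F$ is projective, and we call it the \emph{descending
variety} of $F$. The local ring $S=\mathcal O_{X,V_F}$ at its generic point is
regular with parameters $z_1,\ldots,z_c$. For $t\in\mathbb R$, let
$\mathfrak a_t\subset S$ be the ideal generated by the monomials in
$z_1,\ldots,z_c$ of weight at least $t$. Finally, put
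\[
 A=-\min_Ff(F),\qquad
 \sigma_i=\min\{f(F):k(F)\geq i\},
\]
with $\sigma_i=+\infty$ for $i>\ell$.

\begin{lemma}\label{lem:vanishing}
Let $u$ be an eigensection of $mL$ of slope $a$. If $u$ is nonzero at some point
of $F$, then $a=f(F)$. In general, $u\in\mathfrak a_{m(a-f(F))}$. In particular,
$u$ vanishes on $V_F$ if $a>f(F)$.
\end{lemma}

\begin{proof}
Every monomial in the Taylor series of $u/\epsilon^m$ at $x$ has weight
$t=m(a-f(F))$. A nonzero constant term forces $t=0$, which proves the first
assertion. The variables $z_{c+1},\ldots,z_n$ have nonpositive weights, so each of
these monomials is divisible by a monomial in $z_1,\ldots,z_c$ of weight at least
$t$. Thus $u/\epsilon^m$ lies in the corresponding monomial ideal of
$\widehat{\mathcal O}_{X,x}$, and hence of $\mathcal O_{X,x}$ by faithful flatness.
Now localize along $V_F$.
\end{proof}

The next lemma rests on the classical relation between the weights and the degree
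of an invariant rational curve.

\begin{lemma}\label{lem:negative}
For every fixed component $F$,
\[
 N_F\leq k(F)\bigl(f(F)+A\bigr).
\]
Moreover $A\geq0$, and $A>0$ if $\xi\neq0$.
\end{lemma}

\begin{proof}
Suppose $z_j$ has weight $-b<0$. Let $C$ be the closure of the component through
$x$ of $\{z_i=0\text{ for all }i\neq j\}$. This is an invariant curve in $V_F$,
smooth at $x$, on which the action is nontrivial. Its normalization is
$\mathbb P^1$. The two fixed points of $\mathbb P^1$ have cotangent weights $-b$
and $b$, and they map to $x$ and to a point of some fixed component $F'$.
Comparing the weights of $L$ at these points gives
\[
 f(F)-f(F')=b\,(L\cdot C)\geq b.
\]
Hence $b\leq f(F)+A$. There are at most $k(F)$ negative weights, which gives the
inequality.

If $f(F_0)=-A$, it follows that $N_{F_0}=0$, so $A=P_{F_0}\geq0$. If $A=0$, all
weights at $F_0$ vanish and the action is trivial.
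\end{proof}

\begin{lemma}\label{lem:slopes}
Let $W\supset F$ be an invariant irreducible closed subvariety of dimension $i$.
For each $a\in\kappa\mathbb Q$ with $f(F)\leq a\leq\sigma_i$, there is an
eigensection of slope $a$ that does not vanish identically on $W$.
\end{lemma}

\begin{proof}
Choose an eigensection $u_0$ that is nonzero at a point of $F$. It has slope
$f(F)$. We claim that some eigensection $u_1$ of slope at least $a$ is nonzero on
$W$.

If $W\not\subset E$, there is an eigenfunction $h$ of positive weight that is
nonzero on $W$. We take $u_1=h^\nu u_0$ with $\nu$ large. If $W\subset E$, a dense
open subset of $W$ lies in a single $E_{F'}$. Then $k(F')\geq i$, and $W$ meets
$F'$ because it is closed and invariant. An eigensection $u_1$ that is nonzero at a
point of $W\cap F'$ has slope $f(F')\geq\sigma_i\geq a$.

Since $W$ is irreducible, no monomial in $u_0,u_1$ vanishes identically on $W$. One
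of these monomials has slope $a$.
\end{proof}

\section{Weighted-volume bounds at a fixed component}\label{sec:count}

\subsection{Counting sections along a descending variety}

\begin{proposition}\label{prop:main}
Let $F$ be a fixed component, put $k=k(F)$, and let $\ell\leq r\leq n$. Suppose
that $d_{k+1},\ldots,d_r$ are real numbers with $0<d_i\leq\sigma_i-f(F)$. Then
\begin{equation}\label{eq:main}
 \W(\xi)\geq\frac{L^k\cdot V_F}{r!}\,
 \frac{e^{-f(F)}}{p_1\cdots p_{n-k}}
 \prod_{i=k+1}^{r}d_i\,e^{-d_i/(r+1)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $V=V_F$ and $c=n-k$. For $r<i\leq n$ we have $\sigma_i=\infty$, and we let
$d_i>0$ be arbitrary for the moment. By continuity of the inequality
\eqref{eq:integral} below, we may assume while proving it that all $d_i$ lie in
$\kappa\mathbb Q$. Multi-indices are written $I=(I_{k+1},\ldots,I_n)$, and
$I\cdot d=\sum I_id_i$. If $c=0$, Steps 1 and 2 are vacuous, with $\lambda=1$.

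\emph{Step 1: cutting out $V$.}
We construct eigensections $u_n,u_{n-1},\ldots,u_{k+1}$, with $u_i$ of slope
$f(F)+d_i$, such that every irreducible component of
\[
 B_i=\{u_n=\cdots=u_{i+1}=0\}
\]
containing $V$ has dimension $i$. Start with $B_n=X$.

Suppose $B_i$ has been constructed and $i>k$. Its components are invariant. For
each of the finitely many components containing $V$, Lemma~\ref{lem:slopes} gives
an eigensection of slope $f(F)+d_i$ that is nonzero on it. Raise these sections to
a common degree, so that they have the same weight, and let $u_i$ be a general
linear combination. Then $u_i$ is nonzero on each of these components, and it
vanishes on $V$ by Lemma~\ref{lem:vanishing}. Hence $B_{i-1}$ has the required
property.

At the end, $V$ is a component of $B_k$. After taking powers, all $u_i$ are
sections of the same $mL$. They form a system of parameters of the regular local
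ring $S$, and hence a regular sequence. Put
\[
 \mathfrak q=(u_{k+1},\ldots,u_n)\subset S,\qquad
 \lambda=\length(S/\mathfrak q).
\]

\emph{Step 2: the multiplicity.}
We prove the weighted B\'ezout inequality
\begin{equation}\label{eq:bezout}
 \lambda\geq m^c\,\frac{d_{k+1}\cdots d_n}{p_1\cdots p_c}.
\end{equation}
Let $\mathfrak b_t\subset S$ be generated by the $u^I$ with $m\,I\cdot d\geq t$.
Lemma~\ref{lem:vanishing} gives $u_i\in\mathfrak a_{md_i}$, so
$\mathfrak b_t\subset\mathfrak a_t$. Add the remaining monomials $u^I$ to
$\mathfrak b_t$ one at a time, in decreasing order of $I\cdot d$. Each successive
quotient is cyclic and killed by $\mathfrak q$, so it has length at most $\lambda$.
Therefore
\[
 \#\Bigl\{\alpha\in\mathbb Z_{\geq0}^c:\sum\alpha_jp_j<t\Bigr\}
 =\length(S/\mathfrak a_t)\leq\length(S/\mathfrak b_t)
 \leq\lambda\,\#\{I:m\,I\cdot d<t\}.
\]
Dividing by $t^c/c!$ and letting $t\to\infty$ gives \eqref{eq:bezout}.

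\emph{Step 3: independent sections.}
Let $\mathfrak n$ be the maximal ideal of $S$. Each graded piece of the
$\mathfrak n$-adic filtration of $S/\mathfrak q$ has a basis consisting of
monomials in $z_1,\ldots,z_c$. Listing all these monomials in decreasing order of
degree, we obtain $g_1,\ldots,g_\lambda$ with
\begin{equation}\label{eq:series}
 g_\nu\notin\mathfrak q+(g_1,\ldots,g_{\nu-1})\qquad(1\leq\nu\leq\lambda).
\end{equation}
Multiplying by a large power of $s$, which is a unit in $S$, we may take the
$g_\nu$ to be global eigensections of one line bundle $m_0L$.

By Serre vanishing, there is $M_0\geq1$ such that $H^0(X,M'L)\to H^0(V,M'L)$ is
surjective for $M'\geq M_0$. Fix a large $M$. For each $I$ with
$M_I:=M-m_0-m|I|\geq M_0$, choose a subspace $T_I\subset H^0(X,M_IL)$, spanned by
eigensections, that maps isomorphically onto $H^0(V,M_IL)$. Nonzero elements of
$T_I$ are units in $S$. We claim that the map
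\[
 \bigoplus_{I,\nu}T_I\longrightarrow H^0(X,ML),\qquad
 (t_{I,\nu})\longmapsto\sum_{I,\nu}g_\nu\,u^I\,t_{I,\nu},
\]
is injective.

Suppose a nonzero family maps to zero. Choose $I$ with $|I|$ minimal such that
some $t_{I,\nu}$ is nonzero. Since the $u_i$ form a regular sequence,
$\mathfrak q^{|I|}/\mathfrak q^{|I|+1}$ is free over $S/\mathfrak q$ on the
monomials of degree $|I|$. Hence $\sum_\nu g_\nu t_{I,\nu}\in\mathfrak q$. For the
largest $\nu$ with $t_{I,\nu}\neq0$, this contradicts \eqref{eq:series}.

\emph{Step 4: the limit.}
Eigensections in $T_I$ have slope at most $f(F)$, by Lemma~\ref{lem:vanishing}. So
the corresponding products $g_\nu u^It$ have weight at most
\[
 Mf(F)+m\,I\cdot d+O(1),
\]
uniformly in $I$ and $M$. Also
$\dim T_I=(L^k\cdot V)M_I^k/k!+o(M^k)$ uniformly in $I$. Keep only these sections
in \eqref{eq:character}. This gives a Riemann sum in $\theta=mI/M$, and in the limit
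\[
 \W(\xi)\geq\frac{\lambda}{m^c}\,(L^k\cdot V)\,e^{-f(F)}
 \int_{\theta\geq0,\ |\theta|\leq1}\frac{(1-|\theta|)^k}{k!}\,
 e^{-\theta\cdot d}\,d\theta,
\]
where $|\theta|=\sum\theta_i$. Using \eqref{eq:bezout} and substituting
$x_i=d_i\theta_i$, we obtain
\begin{equation}\label{eq:integral}
 \W(\xi)\geq(L^k\cdot V)\,\frac{e^{-f(F)}}{p_1\cdots p_c}
 \int_{x\geq0,\ \sum x_i/d_i\leq1}
 \frac1{k!}\Bigl(1-\sum_i\frac{x_i}{d_i}\Bigr)^k e^{-\sum x_i}\,dx.
\end{equation}

Now let $d_i\to\infty$ for $i>r$. By monotone convergence, each of these variables
contributes the factor $\int_0^\infty e^{-x}dx=1$. Return to the variables
$\theta_{k+1},\ldots,\theta_r$. On the standard simplex in $\mathbb R^{r-k}$, the
measure $(1-|\theta|)^k\,d\theta/k!$ has mass $1/r!$, and each $\theta_i$ has mean
$1/(r+1)$. Jensen's inequality now gives \eqref{eq:main}.
\end{proof}

\subsection{Choice of the fixed component}
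At a given component, the differences $\sigma_i-f(F)$ may be small or nonpositive.
A discrete rising-sun argument finds a component at which they are all controlled.

\begin{lemma}\label{lem:choice}
Let $\ell\leq r\leq n$ and $0=\tau_0<\tau_1<\cdots<\tau_r$. Let $F$ minimize
$f(F)-\tau_{k(F)}$ among all fixed components, and put $k=k(F)$. Then
\[
 \sigma_i-f(F)\geq\tau_i-\tau_k\qquad(k<i\leq r),
\]
and
\[
 f(F)\leq\tau_k-A,\qquad N_F\leq k\tau_k,\qquad P_F\leq A+(k-1)\tau_k.
\]
\end{lemma}

\begin{proof}
If $k(F')\geq i$, minimality gives
$f(F')-f(F)\geq\tau_{k(F')}-\tau_k\geq\tau_i-\tau_k$. This is the first assertion.
Comparison with a component where $f=-A$ gives $0\leq f(F)+A\leq\tau_k$. The bound
for $N_F$ then follows from Lemma~\ref{lem:negative}. By \eqref{eq:level} and the
same lemma,
\[
 P_F=N_F-f(F)\leq A+(k-1)\bigl(f(F)+A\bigr).
\]
This proves the last bound if $k\geq1$. If $k=0$, both $f(F)+A$ and $\tau_k$
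vanish, and the bound holds as well.
\end{proof}

For this $F$, Proposition~\ref{prop:main} applies with any
$0<d_i\leq\tau_i-\tau_k$. Since $L$ is an ample line bundle and $V_F$ is
projective, $L^k\cdot V_F\geq1$. It remains to choose the numbers $\tau_i$.

\section{Uniform entropy estimates}\label{sec:uniform}

\subsection{The dimension-free bound}
The following result implies Theorem~\ref{int:free}.

\begin{theorem}\label{thm:free}
Every smooth polarized Fano fibration of dimension $n$ with
$\dim\pi^{-1}(o)=\ell$ satisfies $\W(\xi)\geq e^{n-\ell}(\ell+1)^{-\ell}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:choice} with $r=\ell$ and $\tau_i=i/(2\ell+2)$. Put
$j=\ell-k$ and $d_i=\tau_i-\tau_k$. Since $e^p/p\geq e$ for $p>0$,
\[
 \frac{e^{-f(F)}}{p_1\cdots p_{n-k}}
 =e^{-N_F}\prod_{\nu=1}^{n-k}\frac{e^{p_\nu}}{p_\nu}
 \geq e^{n-k}\exp\Bigl(-\frac{k^2}{2\ell+2}\Bigr).
\]
Each $d_i$ is at most $1/2$, and $\sum d_i/(\ell+1)=j(j+1)/(4(\ell+1)^2)\leq j/4$.
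Hence
\[
 \prod_{i=k+1}^{\ell}d_ie^{-d_i/(\ell+1)}
 \geq\frac{j!\,e^{-j/4}}{(2\ell+2)^j}
 \geq\frac{j!\,e^{-j}}{(\ell+1)^j},
\]
where we used $e^{3/4}>2$. Finally,
\[
 \frac{\ell!}{j!}=(\ell+1)^k\prod_{\nu=1}^k\Bigl(1-\frac{\nu}{\ell+1}\Bigr)
 \leq(\ell+1)^k\exp\Bigl(-\frac{k^2}{2\ell+2}\Bigr).
\]
Substituting these three estimates into \eqref{eq:main} gives the theorem, since
$j+k=\ell$.
\end{proof}

\subsection{The asymptotically optimal bound}
Equally spaced $\tau_i$ lose an exponential factor. We remove this loss by letting
the gaps grow rapidly with $i$.

\begin{theorem}\label{thm:asymptotic}
Every smooth polarized Fano fibration of dimension $n$ satisfies
$n!\,\W(\xi)\geq e^{-\varepsilon_nn}$, where $\varepsilon_n=(3+q)e^{-q}$ and
$q=\frac12\sqrt{\log n}$.
\end{theorem}

\begin{proof}
If $q<1$, then $\varepsilon_n>1$. In this case Theorem~\ref{thm:free} suffices,
because $(n+1)^n/n!=\prod_{i=1}^n(1+1/i)^i<e^n$.

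Assume $q\geq1$, and put
\[
 D=ne^{-q},\qquad
 \tau_i=\Bigl(\frac{n+D}{n-i+D}\Bigr)^{2q}-1\qquad(0\leq i\leq n).
\]
Since $D=e^{4q^2-q}$ and $q\geq1$,
\begin{equation}\label{eq:top}
 \tau_n\leq(1+e^q)^{2q}\leq e^{2q^2+2qe^{-q}}\leq e^{2q^2+1}\leq D.
\end{equation}
Apply Lemma~\ref{lem:choice} with $r=n$. Put $j=n-k$ and $d_i=\tau_i-\tau_k$. Then
\[
 -f(F)-\frac1{n+1}\sum_{i>k}d_i\geq(A-\tau_k)-(\tau_n-\tau_k)\geq A-D.
\]
If $j=0$, \eqref{eq:main} gives $n!\,\W(\xi)\geq e^{-D}$, which suffices.

Suppose $j\geq1$. We have $P_F\leq A+n\tau_k\leq n(1+\tau_k)(1+A/n)$. The
arithmetic--geometric mean inequality and $(1+A/n)^j\leq e^A$ give
\[
 p_1\cdots p_j\leq\Bigl(\frac{P_F}j\Bigr)^j
 \leq e^A\Bigl(\frac nj\Bigr)^j(1+\tau_k)^j.
\]
Thus $A$ cancels in \eqref{eq:main}, and
\begin{equation}\label{eq:ratio}
 n!\,\W(\xi)\geq e^{-D}\Bigl(\frac jn\Bigr)^j
 \prod_{\nu=1}^j\Bigl(\frac{1+\tau_{k+\nu}}{1+\tau_k}-1\Bigr).
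\end{equation}

Put $h=2q/(j+D)$. Then
\[
 \frac{1+\tau_{k+\nu}}{1+\tau_k}
 =\Bigl(1-\frac\nu{j+D}\Bigr)^{-2q}\geq e^{h\nu}.
\]
The function $\log(1-e^{-x})$ is negative and increasing on $(0,\infty)$, and its
integral is $-\pi^2/6$. Therefore
\begin{align*}
 \sum_{\nu=1}^j\log(e^{h\nu}-1)
 &\geq\frac{hj^2}2-\frac{\pi^2}{6h}
 =\frac{qj^2}{j+D}-\frac{\pi^2(j+D)}{12q}\\
 &\geq q(j-D)-(j+D).
\end{align*}
Insert this into \eqref{eq:ratio} and use $\log(j/n)+q=\log(j/D)$. We obtain
\[
 \log\bigl(n!\,\W(\xi)\bigr)
 \geq j\log\frac jD-j-(q+2)D\geq-(q+3)D=-\varepsilon_nn.
\]
The second inequality holds because $x\log x-x\geq-1$ for $x>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:asymptotic}]
The lower bound is Theorem~\ref{thm:asymptotic}. Together with \eqref{eq:examples}
for $\ell=n$, it gives
\[
 -n-\log n!-\varepsilon_nn\leq\inf\boldsymbol\mu\leq-n-\log n!+\log2.
\]
Stirling's formula completes the proof.
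\end{proof}

\section{The optimal bound in low dimensions}\label{sec:sharp}

If $\xi=0$, then $X$ is compact and $n!\,\W(0)=L^n$. Our task is to show that a
nonzero $\xi$ gives a strictly larger value than $v_n/n!$.

If $X$ is noncompact, then $\sigma_n=\infty$. If $X$ is compact, exactly one
component $F_\infty$ has $k(F_\infty)=n$, and $V_{F_\infty}=X$.
Lemma~\ref{lem:vanishing} then shows that $\sigma_n=f(F_\infty)=\max_Ff(F)$.
Proposition~\ref{prop:main} at $F_\infty$ gives
\begin{equation}\label{eq:sink}
 n!\,\W(\xi)\geq L^n\,e^{-\sigma_n}.
\end{equation}
This is useful when $\sigma_n$ is small. The next lemma treats the other case.

Given $0=y_0<y_1<\cdots<y_{n-1}<1$, define for $0\leq k\leq n-1$
\[
 C_k=\frac{(n-k)^{n-k}}{(1+(k-1)y_k)^{n-k}}\prod_{i=k+1}^{n-1}(y_i-y_k),
 \qquad
 \beta_k=1-y_k-\frac1{n+1}\sum_{i=k+1}^{n-1}(y_i-y_k).
\]
Note that $0<\beta_k\leq1-y_k$. For $\delta>0$, put
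\[
 H(\delta)=\sqrt{\frac{8en\delta}{n+1}}\;e^{-\delta/(n+1)}.
\]

\begin{lemma}\label{lem:low}
Suppose that $\xi\neq0$ is rational.
\begin{enumerate}
\item If $\delta>0$ and $\sigma_n\geq\delta$, then
$n!\,\W(\xi)\geq H(\delta)\min_k\beta_kC_k$.
\item If $X$ is compact, then $L^n\geq\min_k(2-y_k)C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta\leq\sigma_n$ be finite. Since $A>0$, we can apply
Lemma~\ref{lem:choice} with $r=n$, $\tau_i=Ay_i$ for $i<n$, and $\tau_n=A+\delta$.

A component $F_0$ with $f(F_0)=-A$ has $k(F_0)<n$, because $P_{F_0}=A>0$. It
satisfies $f(F_0)-\tau_{k(F_0)}\leq-A$. On the other hand,
$f(F_\infty)-\tau_n\geq-A$ when $X$ is compact. So we may choose the minimizer $F$
with $k\leq n-1$.

Take $d_i=A(y_i-y_k)$ for $k<i<n$, and take any $d_n=d$ with
$0<d\leq\delta+A(1-y_k)$. By Lemma~\ref{lem:choice}, $-f(F)\geq A(1-y_k)$ and
\[
 p_1\cdots p_{n-k}\leq\Bigl(\frac{A(1+(k-1)y_k)}{n-k}\Bigr)^{n-k}.
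\]
Thus \eqref{eq:main} becomes
\begin{equation}\label{eq:low}
 n!\,\W(\xi)\geq C_k\,\frac dA\,\exp\Bigl(A\beta_k-\frac d{n+1}\Bigr).
\end{equation}

For (1), put $b=A\beta_k$ and $d=\delta+b$. The right side of \eqref{eq:low} is
\[
 \beta_kC_k\Bigl(1+\frac\delta b\Bigr)e^{nb/(n+1)}e^{-\delta/(n+1)}.
\]
Now use $1+\delta/b\geq2\sqrt{\delta/b}$ and $e^{2nb/(n+1)}\geq2enb/(n+1)$.

For (2), note that replacing $\xi$ by $-\xi$ interchanges $A$ and $\sigma_n$. So we
may assume $A\leq\sigma_n$, and take $\delta=A$ and $d=A(2-y_k)$. Replace $\xi$ by
$t\xi$ and let $t\downarrow0$. Then $A\to0$ and $n!\,\W(t\xi)\to L^n$, so
\eqref{eq:low} gives the assertion.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $(\pi\colon X^n\to Y,\xi)$ be a smooth polarized Fano fibration with
$2\leq n\leq4$ and $\xi\neq0$, not necessarily rational. Then
$n!\,\W(\xi)\geq1.01\,v_n$.
\end{theorem}

\begin{proof}
By continuity we may assume that $\xi$ is rational. We use the following values.
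The entries in the last three columns are rounded down.
\begin{center}
\small
\begin{tabular}{c|c|l|l|l|c}
$n$&$\delta$&$y_1,\ldots,y_{n-1}$&$C_0,\ldots,C_{n-1}$&
$\beta_0,\ldots,\beta_{n-1}$&$H(\delta)$\\ \hline
$2$&$2/3$&$0.2$&$0.8,\ 1$&$0.93,\ 0.8$&$2.4$\\
$3$&$2$&$0.092,\ 0.262$&$0.650,\ 0.68,\ 0.792$&$0.911,\ 0.865,\ 0.738$&$3.46$\\
$4$&$2/3$&$0.05,\ 0.13,\ 0.32$&$0.532,\ 0.583,\ 0.595,\ 0.609$&
$0.9,\ 0.88,\ 0.832,\ 0.68$&$2.9$
\end{tabular}
\end{center}
If $\sigma_n\geq\delta$, Lemma~\ref{lem:low}(1) shows that $n!\,\W(\xi)$ exceeds
$1.7$, $2.02$ and $1.2$ for $n=2,3,4$, respectively. So we may assume
$\sigma_n<\delta$. In particular, $X$ is compact.

If $n=2$ or $4$, the table gives $(2-y_k)C_k>1.02$ for every $k$. By
Lemma~\ref{lem:low}(2), the integer $L^n$ is at least $2$. Then \eqref{eq:sink}
gives $n!\,\W(\xi)\geq2e^{-2/3}>1.02$.

If $n=3$, then $X$ is a smooth Fano threefold with infinite automorphism group.
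These are listed in \cite[Theorem~1.2]{CPS}. By the tables of degrees in \cite{IP},
every such threefold either has $L^3\geq18$ or equals $\mathbb P^1\times\Sigma$ for
a del Pezzo surface $\Sigma$ of degree at most $2$. In the first case,
\eqref{eq:sink} gives $6\,\W(\xi)\geq18e^{-2}>2.4$. In the second case, $\Sigma$ has
no holomorphic vector fields. So $\xi$ acts only on $\mathbb P^1$, say with weights
$\pm t$, and $6\,\W(\xi)=6K_\Sigma^2\sinh(t)/t\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:sharp}]
If $\xi\neq0$, Theorem~\ref{thm:sharp} gives strict inequality. If $\xi=0$, the
shrinker is a K\"ahler--Einstein Fano manifold, and $n!\,\W(0)=(-K_X)^n$ is a
positive integer. For $n=3$ this integer is even, since
$\chi(X,-K_X)=\frac12(-K_X)^3+3$. This proves the inequality and the description of
the equality case. The manifolds $Z_n$ attain equality.
\end{proof}

\section{A conjecture}\label{sec:conj}

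The examples \eqref{eq:examples} and the results above point to the following
statement.

\begin{conjecture}[Optimal entropy bound]\label{conj}
Every K\"ahler--Ricci shrinker of dimension $n$ satisfies $\W(\xi)\geq v_n/n!$.
Equality holds only for K\"ahler--Einstein manifolds with $(-K_X)^n=v_n$.
\end{conjecture}

Theorem~\ref{int:sharp} proves the conjecture for $2\leq n\leq4$, and
Theorem~\ref{int:asymptotic} proves its inequality up to a factor $e^{o(n)}$. It
also holds in every dimension unless the central fiber has small codimension.

\begin{proposition}
If $n-\ell\geq n/(1+\log n)$, then $\W(\xi)\geq e/n!>v_n/n!$.
\end{proposition}

\begin{proof}
The hypothesis gives $\ell+1\leq n$ and $(n-\ell)\log n\geq\ell$. By
Theorem~\ref{thm:free} and $n!\geq e(n/e)^n$,
\[
 n!\,\W(\xi)\geq e\,n^{n-\ell}e^{-\ell}\geq e.\qedhere
\]
\end{proof}

The main loss in our argument comes from Lemma~\ref{lem:negative}. It allows a
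descending variety of small codimension to have almost all of its negative weights
close to $-(f(F)+A)$. By \eqref{eq:level}, the few positive weights can then be
very large. We do not know how to exclude this configuration, or to compensate for
it, in general.

\end{document}
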